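# The nilshadow theorem for arbitrary Lie algebras and a converse to Kostant's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cagliero and Tirao proved that the total cohomology of a solvable Lie algebra is the cohomology of its nilshadow. We remove the solvability hypothesis, allow arbitrary coefficients, and keep track of products. We then prove sharp lower bounds for the total cohomology and for the number of irreducible modules contributing to it, and we determine all cases of equality. Up to an explicit modification by a nilpotent algebra, these are the parabolic subalgebras of semisimple Lie algebras, with coefficients in an irreducible module of the ambient algebra.

## 1. Introduction

The field $K$ is algebraically closed of characteristic $0$. Lie algebras and modules are finite-dimensional, apart from some auxiliary objects such as free Lie algebras and free modules. For a $\mathfrak g$-module $M$ put
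$$TH^\bullet(\mathfrak g,M)=\bigoplus_{V\text{ irreducible}}H^\bullet(\mathfrak g,V\otimes M),\qquad \Gamma(\mathfrak g,M)=\{V\text{ irreducible}: H^\bullet(\mathfrak g,V\otimes M)\ne0\}.$$
For $M=K$ these are the total cohomology $TH^\bullet(\mathfrak g)$ and the set $\Gamma_\circ(\mathfrak g)$ of [CT].

### 1.1. Previous results

Cagliero and Tirao [CT] proved that $\Gamma_\circ(\mathfrak g)$ is finite. Their main theorem is that, for solvable $\mathfrak s$,
$$\dim TH^p(\mathfrak s)=\dim H^p(\operatorname{nilsh}\mathfrak s).$$
Moreover, $\mathfrak s$ and its nilshadow lie in an affine space of Lie brackets with constant total cohomology. This space has dimension at least $r^2$, where $r$ is the codimension of the nilradical. They also observed, using Kostant's theorem, that for a Borel subalgebra $\Gamma_\circ$ is exactly the vertex set of the weight polytope of the exterior algebra.

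The strongest form of the nilshadow theorem that I know is Kasuya's. For complexified solvable Lie algebras he obtains a quasi-isomorphism of differential graded algebras [K1, Theorem 1.1] and a version with coefficients [K2, §5]. Both require solvability.

For graded nilpotent Lie algebras, the Euler characteristic gives a lower bound for the cohomology (Deninger–Singhof [DS]; see also [ACC]). Zusmanovich [Z] proved that $\Gamma_\circ(\mathfrak g)=\{K\}$ if and only if $\mathfrak g$ is the direct sum of a semisimple and a nilpotent algebra.

### 1.2. New results

Let $\mathfrak g=\mathfrak l\ltimes\mathfrak s$ be a Levi decomposition. Let $\mathfrak l=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n$ be a triangular decomposition, with Weyl group $W$ and half-sum of positive roots $\rho$. Put
$$\mathfrak b=\mathfrak h\oplus\mathfrak n\oplus\mathfrak s,\qquad X=(\mathfrak g/[\mathfrak g,\mathfrak g])^*,\qquad \Lambda=(\mathfrak b/[\mathfrak b,\mathfrak b])^*=\mathfrak h^*\oplus X.$$
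The group $W$ acts trivially on $X$, and $w\cdot\lambda=w(\lambda+\rho)-\rho$. The irreducible $\mathfrak g$-modules $V_\lambda$ are indexed by the set $\Lambda^+$ of those $\lambda$ whose restriction to $\mathfrak h$ is dominant integral.

In §2 we grade every $\mathfrak b$-module by $\Lambda$. Write $|m|$ for the weight of a homogeneous element $m$. The **nilshadow $\mathfrak u$ of $\mathfrak g$** is the space $\mathfrak n\oplus\mathfrak s$ with the bracket below, and $M^{\rm sh}$ is the space $M$ with the $\mathfrak u$-action below:
$$[x,y]^{\rm sh}=[x,y]-|y|(x)\,y+|x|(y)\,x,\qquad x\cdot^{\rm sh}m=xm-|m|(x)\,m. \tag{1}$$
The algebra $\mathfrak u$ is nilpotent. For solvable $\mathfrak g$ it is the usual nilshadow. A subscript $+$ denotes the sum of the weight spaces with weights in $\Lambda^+$.

**Theorem A.** *Let $\mathfrak g$ be any Lie algebra and $M$ any $\mathfrak g$-module.*

1. *For $\lambda\in\Lambda^+$ we have $H^\bullet(\mathfrak g,V_\lambda^*\otimes M)\cong H^\bullet(\mathfrak l)\otimes H^\bullet(\mathfrak u,M^{\rm sh})_\lambda$. Hence*
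$$TH^\bullet(\mathfrak g,M)\cong H^\bullet(\mathfrak l)\otimes H^\bullet(\mathfrak u,M^{\rm sh})_+.$$
2. *Give $\mathcal A=\bigoplus_{\lambda\in\Lambda^+}V_\lambda^*$ the Cartan product, so that $TH^\bullet(\mathfrak g)=H^\bullet(\mathfrak g,\mathcal A)$ is an algebra. The cochain algebras $C^\bullet(\mathfrak g,\mathcal A)$ and $C^\bullet(\mathfrak l)\otimes C^\bullet(\mathfrak u)_+$ are quasi-isomorphic as differential graded algebras.*
3. *All weights of $H^\bullet(\mathfrak u,M^{\rm sh})$ lie in $W\cdot\Lambda^+$, and $H^{p+\ell(w)}(\mathfrak u,M^{\rm sh})_{w\cdot\lambda}\cong H^p(\mathfrak u,M^{\rm sh})_\lambda$ for $\lambda\in\Lambda^+$.*

*In particular, writing $P$ for Poincaré polynomials,*
$$P_{TH(\mathfrak g)}(t)=\frac{P_{H(\mathfrak l)}(t)\,P_{H(\mathfrak u)}(t)}{\sum_{w\in W}t^{\ell(w)}},\qquad \dim TH^\bullet(\mathfrak g)=\frac{\dim H^\bullet(\operatorname{nilsh}\mathfrak b)}{|W|}. \tag{2}$$

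To state the main result, let $R\subset\Lambda$ be the set of nonzero characters occurring in a composition series of the adjoint module of $\mathfrak b$. A **chamber** of $R$ is a sign vector $(\operatorname{sign}\xi(\alpha))_{\alpha\in R}$, where $\xi:\Lambda\to\mathbb Q$ is $\mathbb Q$-linear and vanishes on no element of $R$. Let $\operatorname{ch}(R)$ be the number of chambers, and put
$$\kappa(\mathfrak g)=\operatorname{ch}(R)/|W|.$$
All choices of $\mathfrak b$ are conjugate, so this number depends only on $\mathfrak g$.

**Definition.** Take the following data.

- A semisimple Lie algebra $\tilde{\mathfrak g}$, possibly zero, with simple roots $\gamma_1,\dots,\gamma_k$.
- A standard parabolic subalgebra $\mathfrak p=\mathfrak l_I\oplus\mathfrak z_I\oplus\mathfrak q_I$, where $I\subset\{1,\dots,k\}$. Here $\mathfrak l_I$ and $\mathfrak z_I$ are the semisimple part and the centre of the reductive Levi subalgebra, and $\mathfrak q_I$ is the nilradical.
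- A nilpotent Lie algebra $\mathfrak a$ and a homomorphism $\theta:\mathfrak a\to\mathfrak z_I$ such that the forms $\gamma_j\circ\theta$, $j\notin I$, are linearly independent over $\mathbb Q$.

An algebra isomorphic to $\mathfrak g=\mathfrak a\ltimes_\theta(\mathfrak l_I\oplus\mathfrak q_I)$ is **of parabolic type**. It has a homomorphism $\pi:\mathfrak g\to\mathfrak p$, $(x,y)\mapsto\theta(x)+y$. We call $(\mathfrak g,M)$ a **parabolic pair** if, for some such data, $M\cong\pi^*E\otimes N$. Here $E$ is an irreducible $\tilde{\mathfrak g}$-module and $N$ is a nonzero $\mathfrak a$-module with a single generalized weight.

Taking $\theta=\mathrm{id}_{\mathfrak z_I}$ gives $\mathfrak p$ itself. Taking $I=\{1,\dots,k\}$ gives the direct sums of a semisimple and a nilpotent algebra.

**Theorem B.** *Let $\mathfrak g$ be any Lie algebra, $\mathfrak c$ a Cartan subalgebra, and $M\neq0$ a $\mathfrak g$-module.*

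1. *$|\Gamma(\mathfrak g,M)|\ge\kappa(\mathfrak g)$, with equality if and only if $(\mathfrak g,M)$ is a parabolic pair.*
2. *$\dim TH^\bullet(\mathfrak g)\ge\kappa(\mathfrak g)\dim H^\bullet(\mathfrak c)$, with equality if and only if $\mathfrak g$ is of parabolic type.*
3. *Suppose $\mathfrak g$ is solvable. Then the convex hull of $\Gamma_\circ(\mathfrak g)$ in the $\mathbb Q$-vector space $\Lambda$ is the zonotope $\sum_{\alpha\in R}[0,(\dim\mathfrak g_\alpha)\alpha]$. The set $\Gamma_\circ(\mathfrak g)$ consists only of the vertices if and only if $\mathfrak g$ is of parabolic type (necessarily with $I=\emptyset$).*

Part 3 is the converse of the observation of [CT] about Borel subalgebras. The case $M=K$, $|\Gamma_\circ(\mathfrak g)|=1$ of part 1 recovers the quoted result of [Z] over $K$.

Finally, the linear families of [CT] also exist without solvability. Let $Q\subset X$ be the group generated by the characters through which $\mathfrak s$ acts on the composition factors of the $\mathfrak g$-module $\mathfrak g$. Let $r$ be the codimension in $\mathfrak s$ of its nilradical.

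**Theorem C.** *Every Lie algebra $\mathfrak g$ lies in an affine space of Lie brackets of dimension*
$$\operatorname{rank}Q\cdot\dim(\mathfrak g/[\mathfrak g,\mathfrak g])\ \ge\ r^2$$
*whose members have isomorphic total cohomology algebras. This space contains a Lie algebra with nilpotent radical.*

For solvable $\mathfrak g$, Theorem A reduces to the results of [CT, K1, K2], and the deformations in Theorem C are of the kind constructed in [CT, §8]. The new content of these two theorems is the non-solvable case. The principal new result is the classification of equality in Theorem B. To my knowledge it is new even for solvable algebras and trivial coefficients.

### 1.3. Results used

We use the basic structure theory, Whitehead's vanishing theorem, the Hochschild–Serre spectral sequence [HS], Hopf's formula for $H_2$, and the equality $\dim H^\bullet(\mathfrak l)=2^{\dim\mathfrak h}$. We also use the following three theorems. Their statements are defined over $\mathbb Q$, so they pass from $\mathbb C$ to $K$.

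**(K)** (Kostant [Ko].) For an irreducible $\mathfrak l$-module $V_\nu$, we have $H^p(\mathfrak n,V_\nu)\cong\bigoplus_{\ell(w)=p}K_{w\cdot\nu}$ as $\mathfrak h$-modules.

**(S)** Let $A=(a_{ij})$ be a generalized Cartan matrix. Let $\mathfrak n(A)$ be the Lie algebra with generators $x_i$ and relations $(\operatorname{ad}x_i)^{1-a_{ij}}x_j=0$ for $i\ne j$. If $\mathfrak n(A)$ is finite-dimensional, then $A$ is the Cartan matrix of a semisimple Lie algebra, and $\mathfrak n(A)$ is its positive nilpotent subalgebra, with Chevalley generators $x_i$.

Indeed, $\mathfrak n(A)$ surjects onto the positive part of the Kac–Moody algebra of $A$ [Kac, §3.3]. So there are finitely many roots, and $A$ has finite type [Kac, Proposition 4.9]. The rest is Serre's theorem [Kac, Theorem 9.11].

**(HC)** ([Hu, Theorem 21.4], with positive and negative roots exchanged.) Let $\tilde{\mathfrak n}$ be the positive nilpotent subalgebra of a semisimple algebra $\tilde{\mathfrak g}$, with Chevalley generators $e_i$. For integers $n_i\ge1$, the module $U(\tilde{\mathfrak n})/\sum_iU(\tilde{\mathfrak n})e_i^{n_i}$ is the restriction of the finite-dimensional irreducible $\tilde{\mathfrak g}$-module whose lowest weight takes the values $1-n_i$ on the simple coroots. The class of $1$ is a lowest weight vector.

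## 2. Weights and twists

The ideal $[\mathfrak g,\mathfrak s]$ is nilpotent and kills every irreducible module. Thus the irreducible modules are the $V_{\nu+\chi}=V_\nu\otimes K_\chi$, with $V_\nu$ an irreducible $\mathfrak l$-module and $\chi\in X$. Also $[\mathfrak h+\mathfrak n,\mathfrak s]=[\mathfrak l,\mathfrak s]$, so $[\mathfrak b,\mathfrak b]=\mathfrak n\oplus[\mathfrak g,\mathfrak s]$. This gives the decomposition $\Lambda=\mathfrak h^*\oplus X$.

Call a nilpotent subalgebra $\mathfrak a\subset\mathfrak s$ **admissible** if $[\mathfrak l,\mathfrak a]=0$ and $\mathfrak a+[\mathfrak g,\mathfrak s]=\mathfrak s$. A Cartan subalgebra of the centralizer $\mathfrak s^{\mathfrak l}$ is admissible, because $\mathfrak s=\mathfrak s^{\mathfrak l}+[\mathfrak l,\mathfrak s]$. Fix an admissible $\mathfrak a$ and put $\mathfrak d=\mathfrak h\oplus\mathfrak a$.

Since $\mathfrak d+[\mathfrak b,\mathfrak b]=\mathfrak b$, restriction $\Lambda\to\mathfrak d^*$ is injective. By Lie's theorem, the generalized $\mathfrak d$-weights of any $\mathfrak b$-module $M$ lie in its image. We obtain a grading $M=\bigoplus_{\lambda\in\Lambda}M_\lambda$, compatible with brackets, actions, duals and tensor products. The set of nonzero weights of $\mathfrak b$ is $R$, and $\mathfrak b_\alpha\subset[\mathfrak b,\mathfrak b]$ for $\alpha\in R$.

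Intersecting a full flag of ideals of $\mathfrak b$ with $\mathfrak b_0$ shows that $\mathfrak b_0$ is nilpotent. It is the generalized null space of $\mathfrak d$ in $\mathfrak g$ and contains $\mathfrak d$, so it is self-normalizing. Cartan subalgebras are conjugate, so we may take
$$\mathfrak c=\mathfrak b_0=\mathfrak h\oplus\mathfrak s_0,$$
a direct sum of Lie algebras.

The next lemma isolates the mechanism of [K1].

**Lemma 2.1.** *Let $\mathfrak k$ be a Lie algebra graded by an abelian group $G$, and $M$ a graded module. Let $a\mapsto\varphi_a$ be an additive map $G\to\mathfrak k^*$ such that every $\varphi_a$ vanishes on $[\mathfrak k,\mathfrak k]$ and on $\mathfrak k_b$ for all $b\ne0$. Then*
$$[x,y]^\varphi=[x,y]+\varphi_{|y|}(x)y-\varphi_{|x|}(y)x,\qquad x\cdot^\varphi m=xm+\varphi_{|m|}(x)m$$
*define a graded Lie algebra $\mathfrak k^\varphi$ and a graded module over it. On cochains of weight $a$, the new differential is $d+\varphi_a\wedge(\cdot)$.*

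*Proof.* The abelian Lie algebra $\operatorname{Hom}(G,K)$ acts on $\mathfrak k$ and $M$ through the gradings, and $M$ is a module over $\operatorname{Hom}(G,K)\ltimes\mathfrak k$. Put $D_x(a)=\varphi_a(x)$. Then
$$[(D_x,x),(D_y,y)]=(0,[x,y]^\varphi).$$
The hypotheses give $D_{[x,y]^\varphi}=0$, since $\varphi_0=0$. So $x\mapsto(D_x,x)$ identifies $\mathfrak k^\varphi$ with a subalgebra, which acts on $M$ by the stated formula.

The operator $f\mapsto\varphi_{|f|}\wedge f$ satisfies the Leibniz rule, so it suffices to check the last assertion on $M$ and on $\mathfrak k^*$. On $M$ it is the definition. For $f\in(\mathfrak k_b)^*$, which has weight $-b$,
$$-f([x,y]^\varphi)=df(x,y)-\varphi_b(x)f(y)+\varphi_b(y)f(x)=(df+\varphi_{-b}\wedge f)(x,y).\qquad\square$$

Apply the lemma to $\mathfrak b$ with $\varphi_\lambda=-\lambda$. This gives the formulas (1). For $x\in\mathfrak c$, the semisimple part of $\operatorname{ad}x$ acts on $\mathfrak b_\lambda$ by $\lambda(x)$. So the twisted algebra is $\operatorname{nilsh}\mathfrak b$ as defined in [CT].

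The twisted action is trivial on the quotients of a $\mathfrak b$-stable full flag of $M$, so it is nilpotent. All twisted brackets lie in $[\mathfrak b,\mathfrak b]$. On that subspace the twisted adjoint action is the action on the module $[\mathfrak b,\mathfrak b]^{\rm sh}$. Hence the twisted algebra is nilpotent.

The algebra $\mathfrak h$ acts semisimply on $\mathfrak g$-modules. It therefore becomes central after twisting, and it acts by zero on $M^{\rm sh}$ for every $\mathfrak g$-module $M$. Thus
$$\operatorname{nilsh}\mathfrak b=\mathfrak h\oplus\mathfrak u,\qquad \mathfrak u_0=\mathfrak s_0 \tag{3}$$
as Lie algebras. The set of nonzero weights of $\mathfrak u$ is $R$.

## 3. Proof of Theorem A

For any semidirect product, $C^\bullet(\mathfrak r\ltimes\mathfrak s,N)$ is the total complex of $C^\bullet(\mathfrak r,C^\bullet(\mathfrak s,N))$. We use this for $\mathfrak r=\mathfrak n$ and $\mathfrak r=\mathfrak l$.

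For $\chi\in X$, let $D_\chi$ be the generalized null space of $\mathfrak a$ in $C^\bullet(\mathfrak s,M\otimes K_{-\chi})$. It is a subcomplex of $\mathfrak l$-modules. Its inclusion is a quasi-isomorphism, because $\mathfrak s$ acts trivially on its own cohomology.

Let $\lambda=\nu+\chi$ with $\nu\in\mathfrak h^*$ arbitrary. Lemma 2.1 gives identifications of complexes
$$C^\bullet(\mathfrak u,M^{\rm sh})_\lambda=C^\bullet(\mathfrak n\ltimes\mathfrak s,M\otimes K_{-\lambda})_0=\operatorname{Tot}C^\bullet(\mathfrak n,D_\chi)_\nu. \tag{4}$$
By complete reducibility, $D_\chi$ is the direct sum of $H^\bullet(D_\chi)$ and an $\mathfrak l$-equivariantly contractible complex. So the cohomology of (4) is $H^\bullet(\mathfrak n,H^\bullet(D_\chi))_\nu$. Part 3 now follows from (K), since the weights $w\cdot\lambda$ with $(w,\lambda)\in W\times\Lambda^+$ are pairwise distinct.

Now let $\lambda\in\Lambda^+$. Fix a highest weight vector $v_\lambda\in V_\lambda$, and put $B_\lambda=\operatorname{Hom}_{\mathfrak l}(V_\nu,D_\chi)$. Evaluation at $v_\lambda$ gives a chain map
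$$B_\lambda\xrightarrow{\ \sim\ }(D_\chi^{\mathfrak n})_\nu\hookrightarrow C^\bullet(\mathfrak u,M^{\rm sh})_\lambda. \tag{5}$$
By (K), a dominant weight occurs in the $\mathfrak n$-cohomology of an $\mathfrak l$-module only in degree zero. So (5) is a quasi-isomorphism.

On the other hand, $B_\lambda$ is the generalized null space of $\mathfrak a$ in $C^\bullet(\mathfrak s,V_\lambda^*\otimes M)^{\mathfrak l}$, and its inclusion in that complex is a quasi-isomorphism. The nontrivial $\mathfrak l$-isotypic components of $C^\bullet(\mathfrak s,V_\lambda^*\otimes M)$ have no $\mathfrak l$-cohomology, by Whitehead's theorem. Hence the inclusion
$$C^\bullet(\mathfrak l)\otimes B_\lambda\hookrightarrow C^\bullet(\mathfrak g,V_\lambda^*\otimes M) \tag{6}$$
is a quasi-isomorphism. This proves part 1.

The Cartan product on $\mathcal A$ is dual to the embeddings $V_{\lambda+\mu}\to V_\lambda\otimes V_\mu$ given by $v_{\lambda+\mu}\mapsto v_\lambda\otimes v_\mu$. So evaluation at the highest weight vectors is multiplicative. For $M=K$, the sum $B=\bigoplus B_\lambda$ is a differential graded subalgebra of $C^\bullet(\mathfrak s,\mathcal A)$. The identifications (4) preserve wedge products. Thus (5) and (6) give quasi-isomorphisms of algebras
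$$C^\bullet(\mathfrak g,\mathcal A)\longleftarrow C^\bullet(\mathfrak l)\otimes B\longrightarrow C^\bullet(\mathfrak l)\otimes C^\bullet(\mathfrak u)_+.$$
This proves part 2. The formulas (2) follow from parts 1 and 3 together with (3). $\square$

## 4. A converse to Kostant's theorem

In this section $\mathfrak u$ is any nilpotent Lie algebra graded by a $\mathbb Q$-vector space $\Lambda$, and $R$ is its set of nonzero weights. The module $M\ne0$ is graded, and $\mathfrak u$ acts nilpotently on it. We work with homology and put
$$S(\mathfrak u,M)=\{\tau\in\Lambda:H_\bullet(\mathfrak u,M)_\tau\ne0\}.$$

Call a $\mathbb Q$-linear form $\xi:\Lambda\to\mathbb Q$ **generic** if it vanishes on no element of $R$ and separates the weights of $M$. Every chamber is represented by a generic form. For generic $\xi$ put
$$\mathfrak u^\xi=\bigoplus_{\xi(\alpha)>0}\mathfrak u_\alpha,\qquad p(\xi)=\dim\mathfrak u^\xi,\qquad \sigma(\xi)=\sum_{\xi(\alpha)>0}(\dim\mathfrak u_\alpha)\alpha.$$
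The space $\mathfrak u^\xi$ is a subalgebra. Let $\mu(\xi)$ be the weight of $M$ on which $\xi$ is largest, and put $\tau(\xi)=\sigma(\xi)+\mu(\xi)$.

**Lemma 4.1.** *For generic $\xi$,*
$$H_p(\mathfrak u,M)_{\tau(\xi)}\cong H_{p-p(\xi)}(\mathfrak u_0,M_{\mu(\xi)}), \tag{7}$$
*and $\tau(\xi)\in S(\mathfrak u,M)$. Forms in different chambers give different weights $\tau(\xi)$, so $|S(\mathfrak u,M)|\ge\operatorname{ch}(R)$. The set $S(\mathfrak u,M)$ has the same convex hull as the set of weights of $\bigwedge\mathfrak u\otimes M$, and the vertices of this hull are the $\tau(\xi)$.*

*Proof.* The weight $\tau(\xi)$ is the unique weight of $\bigwedge\mathfrak u\otimes M$ maximizing $\xi$. Its weight space is
$$\textstyle\bigwedge\mathfrak u_0\otimes\bigwedge^{p(\xi)}\mathfrak u^\xi\otimes M_{\mu(\xi)}.$$
The boundary operator preserves weights, so its terms that lower the number of factors from $\mathfrak u^\xi$ vanish here. What remains is the shifted chain complex of $\mathfrak u_0$ with coefficients in $\bigwedge^{p(\xi)}\mathfrak u^\xi\otimes M_{\mu(\xi)}$. The first factor is a trivial module, since $\mathfrak u_0$ acts nilpotently. This proves (7). Nilpotency also gives $H_0(\mathfrak u_0,M_{\mu(\xi)})\ne0$.

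Suppose $\xi(\alpha)>0>\xi'(\alpha)$ for some $\alpha\in R$. Then $\tau(\xi)-\alpha$ is a weight of $\bigwedge\mathfrak u\otimes M$ on which $\xi'$ is larger than on $\tau(\xi)$. So $\tau(\xi')\ne\tau(\xi)$.

Finally, every vertex of the convex hull of the weights of $\bigwedge\mathfrak u\otimes M$ maximizes some generic form. This gives the last assertion. $\square$

Call $(\mathfrak u,M)$ **extremal** if every element of $S(\mathfrak u,M)$ has the form $\tau(\xi)$. This holds whenever $|S(\mathfrak u,M)|=\operatorname{ch}(R)$. For $M=K$ the two conditions are equivalent.

**Theorem 4.2.** *Suppose $(\mathfrak u,M)$ is extremal, and put $\mathfrak m=\bigoplus_{\alpha\in R}\mathfrak u_\alpha$.*

1. *$\mathfrak u=\mathfrak u_0\oplus\mathfrak m$ is a direct sum of ideals. The algebra $\mathfrak m$ is isomorphic to the positive nilpotent subalgebra of a semisimple algebra $\tilde{\mathfrak g}$. The Chevalley generators correspond to homogeneous elements $e_1,\dots,e_k$ whose weights $\alpha_1,\dots,\alpha_k$ are linearly independent over $\mathbb Q$.*
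2. *If $|S(\mathfrak u,M)|=\operatorname{ch}(R)$, then $M\cong E\otimes N$. Here $\mathfrak m$ acts on an irreducible $\tilde{\mathfrak g}$-module $E$, and $\mathfrak u_0$ acts on a weight space $N=M_\mu$. The isomorphism identifies $M_\mu$ with the lowest weight line of $E$ tensored with $N$.*

*Proof.*

**Step 1: $(\mathfrak u,K)$ is extremal.** The composite of the natural maps $K\to M\otimes M^*\to K$ is multiplication by $\dim M\neq0$. So $K$ is a graded direct summand of $M\otimes M^*$. The module $M^*$ has a graded full flag with trivial quotients. By the long exact homology sequences, every weight $\beta$ of $H_\bullet(\mathfrak u)$ therefore has the form
$$\beta=\sigma(\xi)+\mu(\xi)-\mu',$$
with $\xi$ generic and $\mu'$ a weight of $M$. Hence $\xi(\beta)\ge\xi(\sigma(\xi))$. But $\beta$ is a weight of $\bigwedge\mathfrak u$, and $\sigma(\xi)$ is the unique such weight maximizing $\xi$. So $\beta=\sigma(\xi)$.

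**Step 2: removing $\mathfrak u_0$.** Since $H_0(\mathfrak u)=K$, we have $\sigma(\xi_0)=0$ for some $\xi_0$. This forces $\xi_0<0$ on $R$. In particular, $\mathfrak m$ is an ideal.

We claim that $S(\mathfrak m,M')=S(\mathfrak u,M')$ for every graded module $M'$ on which $\mathfrak u$ acts nilpotently. Consider the spectral sequence
$$E^2_{p,q}=H_p(\mathfrak u_0,H_q(\mathfrak m,M')_\tau)\ \Longrightarrow\ H_{p+q}(\mathfrak u,M')_\tau.$$
If $H_\bullet(\mathfrak m,M')_\tau=0$, the abutment vanishes. Otherwise take the least $q$ with $H_q(\mathfrak m,M')_\tau\ne0$. Then $E^2_{0,q}\ne0$ by nilpotency, and no nonzero differential enters or leaves this position. This proves the claim.

Thus $(\mathfrak m,K)$ is extremal. As $\mathfrak m_0=0$, Lemma 4.1 gives
$$H_p(\mathfrak m)=\bigoplus_{\text{chambers with }p(\xi)=p}\ \textstyle\bigwedge^p\mathfrak m^\xi. \tag{8}$$

**Step 3: generators.** Let $\xi_1,\dots,\xi_k$ represent the chambers with $p(\xi)=1$. Write $\mathfrak m^{\xi_i}=Ke_i$, and let $\alpha_i$ be the weight of $e_i$. The $\alpha_i$ are distinct, and $\mathfrak m_{\alpha_i}=Ke_i$.

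By (8), the $e_i$ give a basis of $\mathfrak m/[\mathfrak m,\mathfrak m]$, so they generate $\mathfrak m$. The algebra $\mathfrak u_0$ acts nilpotently on each line $\mathfrak m_{\alpha_i}$, so it kills each $e_i$. Hence $[\mathfrak u_0,\mathfrak m]=0$.

**Step 4: relations.** For $i\ne j$, let $m_{ij}\ge1$ be minimal with $(\operatorname{ad}e_i)^{m_{ij}}e_j=0$. We show that $H_2(\mathfrak m)$ is spanned by classes of cycles of the form
$$e_i\wedge(\operatorname{ad}e_i)^{m_{ij}-1}e_j. \tag{9}$$

Let $p(\xi)=2$. The proper subalgebra $\mathfrak m^{-\xi}$ cannot contain all the generators, so some $e_i$ lies in $\mathfrak m^\xi$. Write $\mathfrak m^\xi=Ke_i\oplus Ky$, with $y$ homogeneous of weight $\beta$. Then $\beta\ne\alpha_i$ and $\mathfrak m_\beta=Ky$. A two-dimensional nilpotent Lie algebra is abelian, so $[e_i,y]=0$.

Consider the subalgebra
$$\mathfrak m'=\mathfrak m^{-\xi_i}=\bigoplus_{\alpha\ne\alpha_i}\mathfrak m_\alpha=Ky\oplus\mathfrak m^{-\xi}.$$
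It is stable under $\operatorname{ad}e_i$, because $0$ is not a weight of $\mathfrak m$. It is generated by the elements $(\operatorname{ad}e_i)^ne_j$ with $j\ne i$ and $n\ge0$. Indeed, the subalgebra $\mathfrak m''\subset\mathfrak m'$ that they generate is stable under $\operatorname{ad}e_i$. So $Ke_i+\mathfrak m''$ is a subalgebra containing all the generators, and $\mathfrak m''=\mathfrak m'$.

The weight $\beta$ does not occur in $[y,\mathfrak m^{-\xi}]$, again because $0$ is not a weight of $\mathfrak m$. Nor does it occur in $[\mathfrak m^{-\xi},\mathfrak m^{-\xi}]\subset\mathfrak m^{-\xi}$. Thus $\beta$ is a weight of $\mathfrak m'/[\mathfrak m',\mathfrak m']$.

It follows that $y$ is proportional to some nonzero $(\operatorname{ad}e_i)^ne_j$ with $j\ne i$. Since $[e_i,y]=0$, we have $n=m_{ij}-1$. By (8), the cycles (9) span $H_2(\mathfrak m)$.

Now write $\mathfrak m=F/J$, where $F$ is free on generators $x_i\mapsto e_i$. Then $J\subset[F,F]$. Hopf's isomorphism $H_2(\mathfrak m)\cong J/[F,J]$ takes the class of (9), up to sign, to the class of $(\operatorname{ad}x_i)^{m_{ij}}x_j$. If $J'$ is the ideal generated by these elements, we get $J=J'+[F,J]$.

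Give $x_i$ the degree $-\xi_0(\alpha_i)$, rescaling $\xi_0$ so that these degrees are positive integers. Both $J$ and $J'$ are homogeneous, and induction on the degree gives $J=J'$.

**Step 5: identifying $\mathfrak m$.** Put $a_{ii}=2$ and $a_{ij}=1-m_{ij}$. Since $a_{ij}=0$ exactly when $[e_i,e_j]=0$, this is a generalized Cartan matrix $A$. (Attaching such a matrix to a nilpotent Lie algebra is an idea of Santharoubane [Sa].) Step 4 says that $\mathfrak m=\mathfrak n(A)$. By (S), $\mathfrak m$ is the positive nilpotent subalgebra of a semisimple algebra $\tilde{\mathfrak g}$. Denote its simple roots by $\gamma_i$ and its Weyl group by $\tilde W$.

**Step 6: independence of the weights.** By (8) and (K),
$$\operatorname{ch}(R)=\dim H_\bullet(\mathfrak m)=|\tilde W|.$$
The linear map $\gamma_i\mapsto\alpha_i$ sends the positive roots of $\tilde{\mathfrak g}$ onto $R$. Pulling back linear forms therefore injects the chambers of $R$ into the Weyl chambers of $\tilde{\mathfrak g}$. By the count, this is a bijection.

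Every sign pattern on $\gamma_1,\dots,\gamma_k$ occurs in some Weyl chamber. So every sign pattern on $\alpha_1,\dots,\alpha_k$ is realized by some $\xi$. Suppose $\sum c_i\alpha_i=0$ were a nontrivial rational relation. Choosing $\xi$ with $c_i\xi(\alpha_i)>0$ whenever $c_i\ne0$ gives a contradiction. This proves part 1.

**Step 7: the module.** Assume $|S(\mathfrak u,M)|=\operatorname{ch}(R)$. By Step 2 and Lemma 4.1, $H_\bullet(\mathfrak m,M)$ has exactly one weight for each chamber, and that weight occurs only in degree $p(\xi)$. So $H_0(\mathfrak m,M)$ has a single weight $\mu$, and $H_1(\mathfrak m,M)$ has exactly $k$ weights.

Put $N=M_\mu$. Then $M=U(\mathfrak m)N$, and comparing weights gives $N\cong M/\mathfrak mM$. Let $L$ be the kernel of the surjection $U(\mathfrak m)\otimes N\to M$. This surjection is a map of $\mathfrak u$-modules, with $\mathfrak u_0$ acting on $N$. The long exact sequence gives $H_1(\mathfrak m,M)\cong L/\mathfrak mL$.

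Put $N_{i,n}=\{v\in N:e_i^nv=0\}$. For fixed $i$, these spaces increase from $N_{i,0}=0$ to $N$. By the independence of the $\alpha_i$, the part of $U(\mathfrak m)\otimes N$ of weight $\mu+n\alpha_i$ is $e_i^n\otimes N$. For $n\ge1$ it follows that
$$L_{\mu+n\alpha_i}=e_i^n\otimes N_{i,n},\qquad(\mathfrak mL)_{\mu+n\alpha_i}=e_i^n\otimes N_{i,n-1}.$$
So each of the $k$ disjoint sets $\{\mu+n\alpha_i:n\ge1\}$ contains a weight of $L/\mathfrak mL$. There are only $k$ such weights. Hence each set contains exactly one, say $\mu+n_i\alpha_i$, and there are no others.

In particular $N_{i,n_i}=N$. Induction on the grading by $-\xi_0$ shows that $L$ is generated by the spaces $e_i^{n_i}\otimes N$. Therefore
$$M\cong\Big(U(\mathfrak m)\Big/\sum_iU(\mathfrak m)e_i^{n_i}\Big)\otimes N,$$
and (HC) proves part 2. $\square$

**Remark.** Aoki and Kawanoue [AK] characterize root systems by a metric condition on the support of the Euler characteristic $\prod(1-e^\alpha)$. Convex position of that support does not characterize them. Take five vectors in $\mathbb Q^4$ with sum zero, any four of them independent. Every nonempty proper subset sum is a vertex of the zonotope, and the two remaining terms of the product cancel. Yet these vectors and their negatives do not form a root system. So the hypothesis of Theorem 4.2 cannot be replaced by the corresponding hypothesis on Euler characteristics.

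## 5. Proof of Theorem B

Let $\mathfrak u$ again be the nilshadow of $\mathfrak g$. We have $(M^*)^{\rm sh}=(M^{\rm sh})^*$. So $H^p(\mathfrak u,M^{\rm sh})_\lambda$ is dual to $H_p(\mathfrak u,(M^*)^{\rm sh})_{-\lambda}$, and Theorem A gives
$$|W|\cdot|\Gamma(\mathfrak g,M)|=|S(\mathfrak u,(M^*)^{\rm sh})|. \tag{10}$$
The inequality in part 1 now follows from Lemma 4.1.

### 5.1. Parabolic pairs give equality

For a parabolic pair take $\mathfrak l=\mathfrak l_I$ and $\mathfrak s=\mathfrak a\oplus\mathfrak q_I$. The condition on $\theta$ implies that no root of $\mathfrak q_I$ vanishes on $\theta(\mathfrak a)$, so $\mathfrak a$ is admissible. It also implies that $\eta\mapsto\eta\circ\pi$ is injective on the rational span of the roots of $\tilde{\mathfrak g}$: restrict first to $\mathfrak a$ and then to $\mathfrak h$. Hence $\operatorname{ch}(R)=|\tilde W|$.

Let $\chi$ be the generalized weight of $N$. By (1), $\mathfrak u=\tilde{\mathfrak n}\oplus\mathfrak a$ is a direct sum of ideals, and
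$$H^\bullet(\mathfrak u,M^{\rm sh})\cong H^\bullet(\tilde{\mathfrak n},E)\otimes H^\bullet(\mathfrak a,N\otimes K_{-\chi}).$$
The second factor is nonzero by Engel's theorem and is concentrated in one weight. By (K), the first has exactly $|\tilde W|$ weights, and they remain distinct in $\Lambda$. So (10) gives $|\Gamma(\mathfrak g,M)|=\kappa(\mathfrak g)$.

### 5.2. Equality determines the algebra

Assume $|\Gamma(\mathfrak g,M)|=\kappa(\mathfrak g)$. By (10), both parts of Theorem 4.2 apply to $(\mathfrak u,(M^*)^{\rm sh})$. We use the notation of that theorem and its proof. Let $\iota:\mathfrak m\to\tilde{\mathfrak n}$ be the resulting isomorphism, and let $\tilde e_i=\iota(e_i),\tilde h_i,\tilde f_i$ be the Chevalley generators of $\tilde{\mathfrak g}$.

We need the following standard fact.

$(*)$ *A linear isomorphism between $\mathfrak{sl}_2$-modules that commutes with $e$ and $h$ also commutes with $f$.*

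Indeed, the difference of the two actions of $f$ is an endomorphism of weight $-2$ killed by $\operatorname{ad}e$, so it is zero.

By (1), the original and twisted brackets agree on $\mathfrak m$. The equality $[\mathfrak u_0,\mathfrak m]^{\rm sh}=0$ says that, in the original bracket, $x\in\mathfrak s_0$ acts on $\mathfrak m_\alpha$ by the scalar $\alpha(x)$.

Write $\mathfrak m=\mathfrak n\ltimes\mathfrak q$, where $\mathfrak q=\bigoplus_{\alpha\ne0}\mathfrak s_\alpha$. Since $\mathfrak m_{\alpha_i}$ is a line, each $e_i$ lies in $\mathfrak n$ or in $\mathfrak q$. Put $I=\{i:e_i\in\mathfrak n\}$. The $e_i$ with $i\in I$ generate $\mathfrak n$ and have independent weights, so they are the simple root vectors of $\mathfrak l$. Complete them to Chevalley generators $e_i,h_i,f_i$ of $\mathfrak l$.

Every weight of $\mathfrak s$ is a nonnegative combination of the independent weights $\alpha_j$. So for $i\in I$ and $j\ne i$, neither $-\alpha_i$ nor $\alpha_j-\alpha_i$ is a weight of $\mathfrak s$. This has two consequences.

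- We have $[f_i,\mathfrak s_0]=0$. Since also $[\mathfrak h,\mathfrak s_0]=0$, the algebra $\mathfrak l$ commutes with $\mathfrak s_0$.
- We have $[f_i,e_j]=0$ for $j\notin I$, and this also holds for $j\in I\setminus\{i\}$. By $\mathfrak{sl}_2$-theory, $\alpha_j(h_i)=1-m_{ij}=\gamma_j(\tilde h_i)$.

Hence $(e_i,h_i,f_i)\mapsto(\tilde e_i,\tilde h_i,\tilde f_i)$ defines an isomorphism $\mathfrak l\to\mathfrak l_I$, which agrees with $\iota$ on $\mathfrak n$.

The ideal $\mathfrak q$ is the kernel of the retraction $\mathfrak m\to\mathfrak n$ killing the $e_j$ with $j\notin I$. So $\iota(\mathfrak q)=\mathfrak q_I$. The map $\iota|_{\mathfrak q}$ intertwines the actions of the $e_i$ and $h_i$ for $i\in I$, and by $(*)$ it also intertwines those of the $f_i$. Therefore $\mathfrak l\ltimes\mathfrak q\cong\mathfrak l_I\ltimes\mathfrak q_I$.

Define a map $\theta$ from $\mathfrak s_0$ to the Cartan subalgebra of $\tilde{\mathfrak g}$ by $\gamma_j(\theta(x))=\alpha_j(x)$. It is a homomorphism because the $\alpha_j$ are characters. It takes values in $\mathfrak z_I$ because $\alpha_i\in\mathfrak h^*$ for $i\in I$.

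The $\mathfrak h^*$-component of each $\alpha_j$ is a rational combination of the $\alpha_i$ with $i\in I$. So the $X$-components of the $\alpha_j$ with $j\notin I$ are independent over $\mathbb Q$. Since $X$ restricts injectively to $\mathfrak s_0$, so are the forms $\gamma_j\circ\theta$ with $j\notin I$. Thus
$$\mathfrak g\cong\mathfrak s_0\ltimes_\theta(\mathfrak l_I\oplus\mathfrak q_I)$$
is of parabolic type, and $\gamma_j\circ\pi=\alpha_j$ on $\mathfrak c$.

### 5.3. Equality determines the module

By Theorem 4.2, $(M^*)^{\rm sh}\cong E\otimes N$. Let $\eta_0$ be the lowest weight of $E$. For $\eta=\eta_0+\sum c_j\gamma_j$, the space $E_\eta\otimes N$ has weight $\mu+\sum c_j\alpha_j$.

We undo the twist. The action of $\mathfrak m$ does not change. An element $x\in\mathfrak c$ acts on $M^*$ by
$$\pi(x)\otimes1+1\otimes\big(x^{\rm sh}+\psi(x)\big),\qquad\psi=\mu-\eta_0\circ\pi,$$
where $x^{\rm sh}$ is its twisted, nilpotent action on $N$. For $x\in\mathfrak h$ we have $x^{\rm sh}=0$, and the traces of $x$ on $M^*$ and of $\pi(x)$ on $E$ vanish. So $\psi|_{\mathfrak h}=0$.

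Let $\mathfrak s_0$ act on $N$ by $x^{\rm sh}+\psi(x)$. This module has a single generalized weight, and $M^*\cong\pi^*E\otimes N$ as $\mathfrak b$-modules. By $(*)$ this is an isomorphism of $\mathfrak g$-modules. Dualizing shows that $(\mathfrak g,M)$ is a parabolic pair. Part 1 is proved.

### 5.4. Parts 2 and 3

By (7) with $M=K$,
$$\dim H^\bullet(\mathfrak u)\ge\operatorname{ch}(R)\dim H^\bullet(\mathfrak s_0),$$
with equality exactly when $|S(\mathfrak u,K)|=\operatorname{ch}(R)$. By (10) and part 1, this happens exactly when $\mathfrak g$ is of parabolic type. Multiply the inequality by $2^{\dim\mathfrak h}/|W|$. The left side becomes $\dim TH^\bullet(\mathfrak g)$ by (2), and the right side becomes $\kappa(\mathfrak g)\dim H^\bullet(\mathfrak c)$. This proves part 2.

For solvable $\mathfrak g$, Theorem A identifies $H^p(\mathfrak g,K_\lambda)$ with the dual of $H_p(\mathfrak u)_\lambda$. So $\Gamma_\circ(\mathfrak g)=S(\mathfrak u,K)$. The zonotope in part 3 is the convex hull of the weights of $\bigwedge\mathfrak u$. By Lemma 4.1 it is also the convex hull of $S(\mathfrak u,K)$, and it has $\operatorname{ch}(R)=\kappa(\mathfrak g)$ vertices. Part 3 now follows from part 1. $\square$

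## 6. Proof of Theorem C

The generalized $\mathfrak a$-weight spaces $\mathfrak g^\chi$ grade $\mathfrak g$ by the free abelian group $Q$. We have $\mathfrak l+\mathfrak a\subset\mathfrak g^0$, and $\mathfrak g^\chi\subset[\mathfrak g,\mathfrak s]$ for $\chi\ne0$. So Lemma 2.1 gives a Lie algebra $\mathfrak g^\varphi$ for every $\varphi\in\operatorname{Hom}(Q,X)$.

**Dimension.** The bracket depends affinely on $\varphi$. Its values on $\mathfrak a\times\mathfrak g^\chi$ determine $\varphi_\chi|_{\mathfrak a}$, and hence $\varphi_\chi$, whenever $\mathfrak g^\chi\neq0$. So these brackets form an affine space of dimension $\operatorname{rank}Q\cdot\dim X$.

The nilradical of $\mathfrak s$ is the common kernel in $\mathfrak s$ of the elements of $Q$. Thus $r$ is the dimension of the $K$-span of $Q$. This is at most $\operatorname{rank}Q$ and at most $\dim X$, which gives the bound $r^2$.

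**Constancy of total cohomology.** By Theorem A, it suffices to show that all the $\mathfrak g^\varphi$ have the same Levi factor and the same nilshadow, with the same $\mathfrak h$-weights.

The twist does not change brackets with elements of $\mathfrak l$, or brackets inside $[\mathfrak g,\mathfrak s]$. Also $[\mathfrak g,\mathfrak s]^\varphi\subset[\mathfrak g,\mathfrak s]$. Hence $\mathfrak g^\varphi=\mathfrak l\ltimes\mathfrak s^\varphi$ is a Levi decomposition.

A full flag of ideals of $\mathfrak b$ passing through $[\mathfrak b,\mathfrak b]$ remains a flag of ideals of $\mathfrak b^\varphi$. A factor with character $\lambda=\nu+\chi$ acquires the character $\lambda'=\lambda+\varphi_\chi$. Likewise, $\mathfrak d$ now acts on $\mathfrak b_\lambda$ with generalized weight $\lambda'$. All the $\lambda'$ lie in $\Lambda$, so they are determined by their restrictions to $\mathfrak d$. As in §2, the generalized null space of $\mathfrak d$ in $\mathfrak b^\varphi$ is therefore nilpotent.

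Let $\mathfrak a'\supset\mathfrak a$ be the generalized null space of $\mathfrak a$ in $(\mathfrak s^\varphi)^{\mathfrak l}$. It is nilpotent by the preceding paragraph. The weight decomposition gives $\mathfrak s^{\mathfrak l}=\mathfrak a'+[\mathfrak a,\mathfrak s^{\mathfrak l}]^\varphi$, so $\mathfrak a'$ is admissible for $\mathfrak g^\varphi$. Since $\mathfrak d$ already separates the characters $\lambda'$, the grading defined by $\mathfrak h\oplus\mathfrak a'$ gives $\mathfrak b_\lambda$ the weight $\lambda'$.

The nilshadow of $\mathfrak g^\varphi$ is thus obtained from the original bracket by the total twist $\varphi_\chi-\lambda'=-\lambda$. So it equals $\mathfrak u$. Its $\mathfrak h$-weights are unchanged, since $\lambda'|_{\mathfrak h}=\lambda|_{\mathfrak h}$.

Finally, for $\varphi_\chi=-\chi$, the radical $\mathfrak s^\varphi$ is a subalgebra of $\mathfrak u$ and hence nilpotent. $\square$

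## References

[ACC] G. Ames, L. Cagliero, M. Cruz, *Some remarks on graded nilpotent Lie algebras and the Toral Rank Conjecture*, arXiv:1208.6588.

[AK] H. Aoki, H. Kawanoue, *A characterization of root systems from the viewpoint of denominator formulae*, arXiv:2503.03605.

[CT] L. Cagliero, P. Tirao, *Total cohomology of solvable Lie algebras and linear deformations*, Trans. Amer. Math. Soc. 368 (2016), 3341–3358; arXiv:1403.4083.

[DS] C. Deninger, W. Singhof, *On the cohomology of nilpotent Lie algebras*, Bull. Soc. Math. France 116 (1988), 3–14.

[HS] G. Hochschild, J.-P. Serre, *Cohomology of Lie algebras*, Ann. of Math. 57 (1953), 591–603.

[Hu] J. E. Humphreys, *Introduction to Lie Algebras and Representation Theory*, Springer, 1972.

[K1] H. Kasuya, *Minimal models, formality and hard Lefschetz properties of solvmanifolds with local systems*, J. Differential Geom. 93 (2013); arXiv:1009.1940.

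[K2] H. Kasuya, *de Rham and Dolbeault cohomology of solvmanifolds with local systems*, Math. Res. Lett. 21 (2014); arXiv:1207.3988.

[Kac] V. G. Kac, *Infinite Dimensional Lie Algebras*, 3rd ed., Cambridge University Press, 1990.

[Ko] B. Kostant, *Lie algebra cohomology and the generalized Borel–Weil theorem*, Ann. of Math. 74 (1961), 329–387.

[Sa] L. J. Santharoubane, *Kac–Moody Lie algebras and the classification of nilpotent Lie algebras of maximal rank*, Canad. J. Math. 34 (1982), 1215–1239.

[Z] P. Zusmanovich, *A converse to the Whitehead theorem*, J. Lie Theory 18 (2008); arXiv:0808.0212.
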